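\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\et}{\tilde\epsilon_r}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A TWO-SIDED REFINED SIMILARITY LAW\\ FOR 3D SHEAR TURBULENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from the Navier-Stokes equations, we prove a two-sided form of the
Refined Similarity Hypothesis for stationary flows with a mean shear $S$.
Let $u$ be the rms velocity fluctuation in a ball of radius $r$. Outside a set
carrying an arbitrarily small fraction of the dissipation, the dissipation
averaged over the ball and over one turnover time lies within constant factors
of $u^3/r+Su^2+\nu u^2/r^2$. The factors depend on the flow only through one
number, built from the forcing and from the structure functions of order two
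and three. We also prove one half of the corresponding relation between
moments. If $\zeta_3=1$, it follows that the slope $\zeta'(3)$ of the scaling
exponents fixes the dimension of the dissipation, and that intermittency of
the velocity forces intermittency of the dissipation.
\end{abstract}

\noindent{\bf PACS: 47.27.-i, 47.27.Gs, 47.10.ad}

\bigskip

The small scales of {\em fully developed turbulence} are commonly described by
the moments of the velocity increments. For a velocity field $w$ we shall use
the structure functions
\begin{equation}
F_p(r)=\sup_{|\xi|\le r}\av{|w(x+\xi)-w(x)|^p},
\end{equation}
which single out no direction. In the inertial range one observes
$F_p\sim r^{\zeta_p}$, with $\zeta_3\simeq1$ but with $\zeta_p$ otherwise
different from the Kolmogorov value $p/3$ \cite{K41}. The {\em Refined
Similarity Hypothesis} (RSH) \cite{K62} traces this difference to the
fluctuations of $\epsilon_r$, the dissipation averaged over a ball of radius
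$r$. It asserts that the velocity increment $u$ across the ball satisfies
\begin{equation}
\epsilon_r\sim u^3/r
\label{rsh}
\end{equation}
up to a random factor of order one, and that
$F_{3n}\sim r^n\av{\epsilon_r^n}$.

Benzi, Struglia and Tripiccione \cite{BST} simulated a shear flow at
$Re_\lambda\simeq40$. They found that strong shear spoils Extended Self
Similarity \cite{ESS}, the scaling of one structure function against another.
On the other hand a generalized RSH, in which $r$ is replaced by the effective
scale $\ell_*=F_3/\eb$ with $\eb$ the mean dissipation,
\begin{equation}
\epsilon_r\sim\frac{u^3}{\ell_*},\qquad
\frac{F_{3n}}{F_3^n}\sim\frac{\av{\epsilon_r^n}}{\eb^{\,n}},
\label{grsh}
\end{equation}
passed their test for $n=2$ and longitudinal increments. They suggested that it
is universal (see also \cite{BBCST}). Later data showed that where a shear $S$
dominates, the dissipation follows $Su^2$ instead \cite{BACTP,Casciola}, and
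Toschi, L\'ev\^eque and Ruiz-Chavarria \cite{TLR} proposed to add the cubic and
the shear terms. All these laws, like (\ref{rsh}) itself \cite{ISY,Yao}, rest on
phenomenology and on measurements.

The rigorous results for the fluid equations go in one direction. Eyink
\cite{Eyink} bounded the moments of the subscale energy flux by structure
functions. For Euler flows, De Rosa and Isett \cite{DI} proved that dissipation
supported on a set of dimension $D<3$, in a Lagrangian sense, forces
$\zeta_p\le p/3-(3-D)(p-3)/3$ for $p>3$. De Rosa, Drivas, Inversi and Isett
\cite{DDII} obtained the optimal space-time Besov regularity of the dissipation,
and from it an upper bound on $\zeta_p$ in terms of a Hausdorff dimension. These
theorems limit the size of the dissipation, given the increments. They do not
show that the dissipation attains that size. Matching bounds were recently
obtained, to leading order in a small parameter, for a passive scalar in a
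prescribed random flow \cite{AZ}. We know of none for the three-dimensional
Navier-Stokes equations.

Our purpose is to derive {\em both} sides of a refined similarity law from these
equations, at any scale, viscosity and shear. We first define the flow and
state the law. We then prove it from a local energy balance and compare it with
(\ref{grsh}). Last, we turn to the moments and to the scaling exponents.

\medskip

We write the velocity as $Sx_3e_1+w$, with a constant $S\ge0$. The Navier-Stokes
equations with pressure $\pi$ and force $f$ read
\begin{equation}
\partial_tw+(Sx_3e_1+w)\cdot\nabla w+Sw_3e_1=-\nabla\pi+\nu\Delta w+f,
\qquad \nabla\cdot w=\nabla\cdot f=0 .
\label{NS}
\end{equation}
The fields $w,\pi,f$ are smooth and periodic in space. For $S\neq0$ the period
lattice is carried by the mean flow, as in simulations of homogeneous shear
\cite{Pumir}. The flow of \cite{BST} is the case $S=0$,
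$f\propto\sin(kx_3)e_1$, where $w$ is the full velocity.

Brackets denote the average over the periodic cell and over a statistically
stationary ensemble, in which $w$ and $\nabla w$ have finite moments and
$\nabla f$ is bounded. For $S\ne0$ they include an average over the time after
which the lattice recurs. We write $P$ for the corresponding probability and
$\|Y\|_p=\av{|Y|^p}^{1/p}$. The dissipation is $\epsilon=2\nu s_{ij}s_{ij}$,
where $s$ is the strain of $w$, and $\eb=\av\epsilon=\nu\av{|\nabla w|^2}>0$.
The letter $C$ denotes constants which depend at most on the orders and
exponents involved, unless we say otherwise.

Local averages are taken with $\phi_r(y)=r^{-3}\phi(y/r)$, where
$\phi\propto(1-|y|^2)_+^4$ has unit integral. Note that
$|\nabla\phi|+|\nabla^2\phi|\le C\phi^{1/2}$. At a point $x$ we set
\begin{equation}
\epsilon_r=\phi_r*\epsilon,\qquad \bar w=\phi_r*w,\qquad
W(y)=w(x+y)-\bar w(x),\qquad u^2=\int\phi_r|W|^2dy .
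\end{equation}
Thus $2u^2$ is the mean square velocity increment between two points of the
ball. We let the centre of the ball move along the path
$\dot X=SX_3e_1+\bar w(X,t)$. This motion preserves volume, so {\em the
quantities seen along the path form a stationary process}.

An eddy of amplitude $u$ is acted on by its own strain, by the shear and by
viscosity. Accordingly we define
\begin{equation}
\Gamma=S+\frac{\nu}{r^2},\qquad \omega(u)=\frac ur+\Gamma,\qquad
\Psi(u)=u^2\omega(u)=\frac{u^3}{r}+Su^2+\frac{\nu u^2}{r^2}.
\end{equation}
Let $\et$ be the average of $\epsilon_r$ along the path over the next turnover
time $1/\omega(u)$, with $u$ taken at the starting point. The similarity
variable is
\begin{equation}
V=\frac{\et}{\Psi(u)}
 =\frac1{u^2}\int_0^{1/\omega(u)}\epsilon_r(t+s)\,ds .
\label{V}
\end{equation}
We measure an event $E$ by the fraction of the dissipation that it carries,
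\[
P_\epsilon(E)=\av{\epsilon_r\one_E}/\eb .
\]
Where $u=0$ we have $\epsilon_r=0$, so such points have no weight.

Scales other than $r$ enter through
\begin{equation}
D_{p,\gamma}=\sum_{k\ge0}2^{-k}F_p(2^kr)^{1/p}
+\sum_{k<0}2^{\gamma|k|}F_p(2^kr)^{1/p},
\label{D}
\end{equation}
where the second sum is {\em omitted} if $\gamma=0$. If $F_p(\ell)\le K\ell^\zeta$
for all $\ell$, with $\gamma<\zeta/p<1$, both sums are dominated by geometric
series and $D_{p,\gamma}^p\le CKr^\zeta$. With $u_f=r\sup|\nabla f|^{1/2}$, we
define
\begin{equation}
\Lambda=1+\frac1{\eb}\left(\frac{D_{3,1/4}^3}{r}+SD_{2,0}^2+\frac{u_f^3}{r}\right).
\label{Lambda}
\end{equation}

\begin{theorem}
There is an absolute constant $C$ such that, for every flow as above, every
$r>0$ and every $\lambda\ge1$,
\begin{equation}
P_\epsilon(V<1/\lambda)\le\frac{C\Lambda}{\lambda},\qquad
P_\epsilon(V>\lambda)\le\frac{C\Lambda}{\lambda^{1/4}} .
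\label{main}
\end{equation}
\end{theorem}

The inequalities need no scaling assumption. They are uniform in scale and
Reynolds number whenever $\Lambda$ is bounded. If $F_3(\ell)\le K\eb\ell$ for
all $\ell$, which is the observed behaviour at third order, then
\[
\Lambda\le C\left(1+K+\frac{S\av{|w|^2}}{\eb}
+\frac{r^2\sup|\nabla f|^{3/2}}{\eb}\right).
\]
The third term is the usual shear parameter, and the last one is small below
the forcing scale. No higher moment enters, so the flow may be as intermittent
and as anisotropic as these bounds allow.

\medskip

To prove Theorem 1 we need the energy balance of the moving ball. It is a form
of Germano's equation for the subgrid energy \cite{Germano}, and is close to the
local two-point equation of Hill \cite{Hill}. Splitting the pressure into near
and far parts is standard \cite{CKN}, and following the filtered flow is an
idea used in \cite{DI}. The feature we shall exploit is that each term of the
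energy input can be bounded with a positive power of $u$ in front.

Let $m_q(R)$ be the $q$-th root of the mean of $|W|^q$ over $|y|<R$, and let
\[
A_q=\sum_{j\ge1}2^{-j}m_q(2^jr).
\]
For $q\ge2$ we have $u\le Cm_2(r)\le CA_2\le CA_q$.

\begin{lemma}
Along the path,
\begin{equation}
\frac{d}{dt}\frac{u^2}{2}=\Phi-\epsilon_r ,
\label{bal}
\end{equation}
where, for any $0\le b\le1$ and $q=(6-2b)/(2-b)$,
\begin{equation}
|\Phi|\le C\left[\frac{u^bA_q^{3-b}}{r}+SuA_2+\frac{\nu\,u\,m_2(r)}{r^2}
+\frac{u\,u_f^2}{r}\right].
\label{Phi}
\end{equation}
\end{lemma}

\begin{proof}
We choose the unit of length so that $r=1$. In the frame of the ball,
(\ref{NS}) becomes
\[
\partial_tW+(W+Sy_3e_1)\cdot\nabla W+SW_3e_1=-\nabla\pi+\nu\Delta W+f+c(t),
\]
with $c$ independent of $y$. We multiply by $\phi W$ and integrate. Constant
vectors drop out because $\int\phi W=0$. Writing
$\Delta W_i=2\partial_js_{ij}$ and
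\[
g=W\cdot\nabla\phi=\nabla\cdot(\phi W),
\]
we obtain (\ref{bal}) with
\begin{align*}
\Phi={}&\int\left(\tfrac12|W|^2+\pi\right)g
+S\int\left(\tfrac12|W|^2y_3\partial_1\phi-\phi W_1W_3\right)\\
&+\nu\int\left(\tfrac12|W|^2\Delta\phi+W_iW_j\partial_i\partial_j\phi\right)
+\int\phi\,W\cdot\big(f(y)-f(0)\big).
\end{align*}
By the Schwarz inequality and the bound on the derivatives of $\phi$, the last
three terms are at most $CSu\,m_2(1)$, $C\nu u\,m_2(1)$ and $u\,u_f^2$.

Define $\sigma\in[2,3]$ by $1/\sigma+2/q=1$. Our choice of $q$ makes
$1/\sigma=b/2+(1-b)/q$. Since $|g|\le C\phi^{1/2}|W|$, H\"older's inequality
gives
\begin{equation}
\|g\|_{L^\sigma}\le Cu^bA_q^{1-b},\qquad \|g\|_{L^1}\le Cu .
\label{g}
\end{equation}
Hence $\int|W|^2|g|\le Cu^bA_q^{3-b}$.

For the pressure, let $\psi$ be the decaying solution of $\Delta\psi=g$. The
source is supported in the unit ball, with $\int g=0$ and
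$\int y_kg=-\int\phi W_k=0$. Therefore
\[
|\nabla^i\psi(y)|\le C\|g\|_{L^1}|y|^{-3-i}\qquad(|y|\ge2,\ i=0,1,2).
\]
The divergence of the equation of motion is
$-\Delta\pi=\partial_i\partial_j(W_iW_j)+2S\partial_1W_3$. We integrate by
parts. The boundary terms vanish because $\pi$, $W$ and their gradients are
bounded, and we find
\[
\int\pi g=-\int W_iW_j\partial_i\partial_j\psi+2S\int W_3\partial_1\psi .
\]
On $|y|<2$ we use the Calder\'on-Zygmund inequality
$\|\nabla^2\psi\|_{L^\sigma}\le C\|g\|_{L^\sigma}$ \cite{Stein} and the energy
estimate $\|\nabla\psi\|_{L^2}\le\|\phi W\|_{L^2}\le Cu$. This region
contributes at most $C\|g\|_{L^\sigma}A_q^2+CSuA_2$. The region $|y|>2$, cut
into dyadic shells, contributes at most
\[
C\|g\|_{L^1}\sum_{j\ge2}\left[2^{-2j}m_2(2^j)^2+S\,2^{-j}m_2(2^j)\right]
\le C\|g\|_{L^1}\left(A_2^2+SA_2\right).
\]
With (\ref{g}) and $\|g\|_{L^1}\le C\|g\|_{L^\sigma}$, this proves (\ref{Phi}).
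\end{proof}

The amplitudes $A_q$ are controlled by structure functions, even by those of
order somewhat lower than $q$. This is a local version of the Besov embedding
theorem.

\begin{lemma}
If $p,q\ge1$ and $\gamma=3(1/p-1/q)_+<1$, then $\|A_q\|_p\le CD_{p,\gamma}$.
\end{lemma}

\begin{proof}
The triangle inequality gives $F_p(2\ell)\le2^pF_p(\ell)$. If $p\ge q$ and
$R\ge r$, Jensen's inequality gives
\begin{equation}
\|m_q(R)\|_p\le\|m_p(R)\|_p\le F_p(R+r)^{1/p}\le2F_p(R)^{1/p},
\label{easy}
\end{equation}
and the claim follows.

Let now $p<q$ and $R=2^jr$ with $j\ge1$. For $\ell=2^kr$ put
$d_k=(\phi_{\ell/2}-\phi_\ell)*w$, so that
\[
W(y)=\big[(\phi_R*w)(x+y)-\bar w(x)\big]+\sum_{k\le j}d_k(x+y).
\]
For $|y|<R$ the bracket is at most $Cm_1(2R)$, to which (\ref{easy}) applies.

Let $o_\ell(z)$ be the mean of $|w(z')-w(z'')|$ over $z',z''$ in the ball of
radius $2\ell$ about $z$. Then $\|o_\ell\|_p\le4F_p(\ell)^{1/p}$, and
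$|d_k(z')|\le Co_\ell(z)$ whenever $|z-z'|<\ell$. Let $M^p$ be the mean of
$o_\ell^p$ over the ball of radius $2R$ about $x$. On the ball of radius $R$,
the mean of $|d_k|^p$ is then at most $CM^p$, and its supremum is at most
$C(R/\ell)^3M^p$. It follows that the $q$-th root of the mean of $|d_k|^q$ is at
most $C(R/\ell)^\gamma M$. Since $\|M\|_p=\|o_\ell\|_p$, we obtain
\[
\|m_q(2^jr)\|_p\le C\sum_{k\le j}2^{\gamma(j-k)}F_p(2^kr)^{1/p}.
\]
Multiplying by $2^{-j}$ and summing over $j\ge\max(k,1)$ gives the weights in
(\ref{D}).
\end{proof}

We can now prove the two-sided law. The main difficulty is that the turnover
time fluctuates, so we treat each range of amplitudes on its own time scale.

\begin{proof}[Proof of Theorem 1]
Lemma 1 with $b=1$, $q=4$ gives $|\Phi|\le uB$, where $B=B_1+B_2+B_3$ and
\[
B_1=C\,\frac{A_4^2+u_f^2}{r},\qquad B_2=CSA_2,\qquad
B_3=C\,\frac{\nu\,m_2(r)}{r^2}.
\]
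Define $Z\ge0$ by $Z\omega(Z)=B$, so that $\Psi(Z)=ZB$. The number $Z$ is at
most each of $(rB)^{1/2}$, $B/S$ and $r^2B/\nu$. We use the first, second or
third bound according to which $B_i$ is largest, and find
\[
\Psi(Z)\le C\left[\frac{A_4^3+u_f^3}{r}+SA_2^2+\frac{\nu\,m_2(r)^2}{r^2}\right].
\]
The same bound holds for $\Psi(u)$. It also holds for
$uB=uZ\omega(Z)\le\max(\Psi(u),\Psi(Z))$. By Lemma 2,
$\|A_4\|_3\le CD_{3,1/4}$ and $\|A_2\|_2\le CD_{2,0}$. By (\ref{easy}),
$\av{m_2(r)^2}\le4r^2\av{|\nabla w|^2}=4r^2\eb/\nu$. Therefore
\begin{equation}
\av{\Psi(u)+\Psi(Z)+uB}\le C\Lambda\eb .
\label{budget}
\end{equation}

Fix a unit of velocity and let $d$ run over the numbers $2^k$,
$k\in\mathbb Z$. Let $\chi_d$ be the indicator of $d\le u<2d$, and let
$T=1/\omega(d)$. Where $\chi_d=1$, the turnover time lies between $T/2$ and $T$.

\smallskip
\noindent{\em Small values of $V$.}
Consider the times $s\in[0,T/2]$ at which $\chi_d=1$ and $V<1/\lambda$. The
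averaging window that starts at such a time covers $[s,T/2]$. By (\ref{V}),
\[
\int_s^{T/2}\epsilon_r\le Vu^2<4d^2/\lambda .
\]
Letting $s$ decrease to the infimum of these times, we see that the integral of
$\epsilon_r$ over all of them is at most $4d^2/\lambda$. Such times exist only
on the event $E_d$ that $u$ visits $[d,2d)$ during $[0,T/2]$. By stationarity,
\begin{equation}
\av{\epsilon_r\chi_d\one_{V<1/\lambda}}\le\frac{8d^2}{\lambda T}\,P(E_d).
\label{low1}
\end{equation}

To estimate $P(E_d)$, let $H$ be the function of $u^2/2$ which equals $d^2$ for
$d\le u\le2d$, vanishes for $u\le d/2$ and for $u\ge4d$, and is linear in
between. Its slope is at most $3$ in modulus. Let $\chi_d'$ be the indicator of
$d/2<u<4d$. On $E_d$ the function $H$ reaches the value $d^2$, so (\ref{bal})
gives
\[
d^2\one_{E_d}\le d^2\chi'_d(0)+3\int_0^{T/2}\chi_d'\,(uB+\epsilon_r)\,ds .
\]
We average and insert the result in (\ref{low1}). Where $\chi_d'=1$ we have
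$d^2/T=\Psi(d)\le8\Psi(u)$, and so
\[
\av{\epsilon_r\chi_d\one_{V<1/\lambda}}
\le\frac C\lambda\,\av{\chi'_d\,(\Psi(u)+uB+\epsilon_r)} .
\]
Since $\sum_d\chi_d'\le3$, summing over $d$ and using (\ref{budget}) gives the
first inequality in (\ref{main}).

\smallskip
\noindent{\em Large values of $V$.}
As $\Lambda\ge1$, we may suppose $\lambda\ge25$. Put $N=\sqrt\lambda-1\ge4$ and
$J=\int_0^{2T}B\,ds$. By (\ref{bal}), $(u^2+\eta)^{1/2}$ grows at a rate at most
$B$ for every $\eta>0$. Hence $u(s')\le u(s)+J$ for $0\le s\le s'\le2T$.

If $s\in[0,T]$ and $\chi_d(s)=1$, the window starting at $s$ lies in $[0,2T]$.
Integrating (\ref{bal}) over it, we get
\[
u(s)^2V(s)\le\tfrac12u(s)^2+(u(s)+J)J\le(u(s)+J)^2 .
\]
Thus $V(s)>\lambda$ requires $J>Nd$. Next, the time derivative of
$\min(u^2/2,2d^2)$ is $\one_{u<2d}(\Phi-\epsilon_r)$ almost everywhere. When
$J>Nd$, this gives
\[
\int_0^T\epsilon_r\chi_d\,ds\le2d^2+2dJ\le4dJ .
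\]
Moreover
\[
J\one_{J>Nd}\le2\left(J-\frac{Nd}2\right)_+
\le2\int_0^{2T}\left(B-\frac{Nd}{4T}\right)_+ds .
\]
Using stationarity twice, we obtain
\begin{equation}
\av{\epsilon_r\chi_d\one_{V>\lambda}}
\le\frac{4d}{T}\av{J\one_{J>Nd}}
\le16\,d\,\av{B\,\one_{B>\kappa^2d\,\omega(d)}},
\qquad\kappa=\frac{\sqrt N}2\ge1 .
\label{up1}
\end{equation}
Since $\kappa d\,\omega(\kappa d)\le\kappa^2d\,\omega(d)$, the last indicator
vanishes unless $d<Z/\kappa$. The sum of all such $d$ is at most $2Z/\kappa$.
Summing (\ref{up1}) over $d$ therefore gives
\[
\av{\epsilon_r\one_{V>\lambda}}\le\frac{32}{\kappa}\av{\Psi(Z)} .
\]
With (\ref{budget}) and $\kappa\ge\lambda^{1/4}/3$, this is the second
inequality in (\ref{main}).
\end{proof}

For small values the law also holds without any average in time. Indeed
(\ref{budget}) gives at once
\begin{equation}
P_\epsilon\big(\epsilon_r<\Psi(u)/\lambda\big)
\le\frac{\av{\Psi(u)}}{\lambda\eb}\le\frac{C\Lambda}{\lambda}.
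\label{inst}
\end{equation}

The dependence on $\Lambda$ in the first inequality of (\ref{main}) is optimal.
For the laminar flow $w=U\sin(kx_3)e_1$, with $S=0$, $f=\nu k^2w$ and $r=1/k$,
both $\Lambda$ and $1/V$ are of order $U/(\nu k)$ when this number is large.
Note also that (\ref{main}) can be restricted to a layer. If the layer carries a
fraction $\theta$ of the dissipation, the bounds hold for the probability
conditioned on it, with $\Lambda/\theta$ in place of $\Lambda$. This covers the
zones of maximum and minimum shear of \cite{BST}.

Let us compare Theorem 1 with (\ref{grsh}), for bounded $\Lambda$. The theorem
can be written
\begin{equation}
\et\sim\frac{u^3}{\ell(u)},\qquad \ell(u)=\frac{r}{1+r\Gamma/u}.
\end{equation}
For $u\gg r\Gamma$ this is the classical law (\ref{rsh}). Where the shear term
is the largest it is the law $\et\sim Su^2$ of \cite{BACTP}, and the crossover
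has the form proposed in \cite{TLR}. The effective scale of \cite{BST} thus
exists, but it {\em fluctuates} with $u$. Suppose that
$\et\sim u^3/\ell_*$ also holds in the sense of (\ref{main}), with a nonrandom
$\ell_*$. Then $\ell_*/r+\Gamma\ell_*/u$ must be of order one on the bulk of the
dissipation. Either $\ell_*$ is of order $r$, or else $u\sim\Gamma\ell_*$. So
where $\ell_*\ll r$, the first relation in (\ref{grsh}) can hold in this sense
only if the dissipating eddies all have the same amplitude, up to a bounded
factor.

\medskip

Consider next the moments. Put $\gamma_n=\frac32(1/n-1)_+$ and
\begin{equation}
{\cal E}_n=\frac{D_{3n,\gamma_n}^3}{r}+\Gamma D_{2n,\gamma_n}^2+\frac{u_f^3}{r}.
\end{equation}

\begin{theorem}
For every flow as above and every $r>0$,
\begin{equation}
\av{\epsilon_r^n}\le C{\cal E}_n^n\quad(2/3\le n\le1),\qquad
\av{\et^{\,n}}\le C{\cal E}_n^n\quad(n>1).
\label{mom}
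\end{equation}
\end{theorem}

\begin{proof}
Let $n>1$. By (\ref{bal}),
\[
\et\le\tfrac12\Psi(u)+\sup_{T>0}\frac1T\int_0^T|\Phi|\,ds .
\]
For a stationary process, the norm $\|\cdot\|_n$ of this supremum is at most
$C\|\Phi\|_n$ \cite{Wiener}. Lemma 1 with $b=0$ bounds both $|\Phi|$ and
$\Psi(u)$ by $C(A_3^3/r+\Gamma A_2^2+u_f^3/r)$, and Lemma 2 concludes.

For $n\le1$ we use stationarity as in the theory of conditional averages
\cite{PC}. If $G$ has a bounded continuous derivative, the mean of $G(u^2/2)$ is
constant along the path, so $\av{G'(u^2/2)(\Phi-\epsilon_r)}=0$. As $G'$ is
arbitrary,
\begin{equation}
\av{\epsilon_r\,|\,u}=\av{\Phi\,|\,u}.
\label{cond}
\end{equation}
We take $b=3(1-n)$ in Lemma 1, so that $q=6n/(3n-1)$. Since
$u\,u_f^2\le u^3+u_f^3$, we have
\[
|\Phi|\le Y_3+Y_2+Cu_f^3/r,\qquad
Y_3=Cu^bA_q^{3n}/r,\qquad Y_2=C\Gamma uA_2 .
\]
Write $\hat Y_i=\av{Y_i|u}$. Jensen's inequality and (\ref{cond}) give
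\[
\av{\epsilon_r^n}\le\av{\av{\epsilon_r|u}^n}
\le\av{\hat Y_3^n}+\av{\hat Y_2^n}+C(u_f^3/r)^n .
\]
By H\"older's inequality, for $i=2,3$,
\[
\av{\hat Y_i^n}\le\av{Y_i\,u^{-i(1-n)}}^n\,\av{u^{in}}^{1-n}.
\]
For $i=3$ the negative power of $u$ cancels the factor $u^b$, and the right side
is at most $Cr^{-n}\av{A_q^{3n}}$. For $i=2$ it leaves
$u^{2n-1}\le CA_2^{2n-1}$, and the right side is at most
$C\Gamma^n\av{A_2^{2n}}$. Finally
\[
3\left(\frac1{3n}-\frac1q\right)=3\left(\frac1{2n}-\frac12\right)=\gamma_n\le\frac34,
\]
so Lemma 2 applies to both terms.
\end{proof}

In an inertial range, where the first term of ${\cal E}_n$ dominates and
$D_{3n,\gamma_n}^{3n}\le CF_{3n}$, Theorem 2 gives
$F_{3n}\ge r^n\av{\epsilon_r^n}/C$, with $\et$ in place of $\epsilon_r$ for
$n>1$. If also $F_3\le K\eb r$, this is one half of the moment relation in
(\ref{grsh}). For power laws the condition on $D$ amounts to
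$\gamma_n<\zeta_{3n}/(3n)<1$. It includes the orders $9/11<n<1$, because
$\zeta_{3n}\ge n$ there when $\zeta_3=1$. Where the shear term dominates we
obtain in the same way one half of the law
$\av{\epsilon_r^n}\sim S^nF_{2n}$ of \cite{BACTP}.

The estimates extend to both sides of the order three, and at that order they
are saturated. This is enough to determine an exponent exactly.

\begin{theorem}
Consider a family of flows and scales with $\eb=1$ and $r\to0$, in which $S$ and
$\sup|\nabla f|$ are bounded and $\nu\le r^a$ for some $a>4/3$. Suppose that
$F_p(\ell)\le K\ell^{\zeta_p}$ for all $\ell>0$ and all $p$ near $3$, with $K$
fixed. Suppose that $\zeta_3=1$ and that $\zeta_p$ has a derivative $h\le1/3$ at
$p=3$. Then, in $P_\epsilon$-probability,
\begin{equation}
\frac{\ln u}{\ln r}\to h,\qquad \frac{\ln\et}{\ln r}\to3h-1 .
\label{expo}
\end{equation}
Moreover, for every $n>1$ the instantaneous dissipation satisfies
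\begin{equation}
\av{\epsilon_r^n}\ge r^{-(n-1)(1-3h)+o(1)} .
\label{conv}
\end{equation}
\end{theorem}

The condition on $\nu$ places $r$ above the Kolmogorov scale $\nu^{3/4}$. The
condition $h\le1/3$ is automatic for concave exponents with $\zeta_0=0$.

\begin{proof}
Here constants may depend on the bounds assumed for the family. Let $p=3+\alpha$
with $\alpha$ small, of either sign. We use (\ref{cond}) and Lemma 1 with
$b=\max(-\alpha,0)$, and get
\[
\av{\epsilon_ru^\alpha}\le\av{|\Phi|u^\alpha}
\le\frac Cr\,\av{A_q^p+r\Gamma A_q^{p-1}+u_f^2A_q^{p-2}} .
\]
As $\alpha\to0$, the exponent $\gamma$ of Lemma 2 tends to $0$, while
$\zeta_p/p\to1/3$. For small $\alpha$ we thus have
$\|A_q\|_p\le Cr^{\zeta_p/p}$. The quantities $r\Gamma\le C(r+r^{a-1})$ and
$u_f\le Cr$ obey the same bound. Hence
\[
\av{\epsilon_ru^\alpha}\le Cr^{\zeta_{3+\alpha}-1}.
\]
For $\eta>0$ and $\alpha>0$, Markov's inequality now gives
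\begin{align*}
P_\epsilon(u>r^{h-\eta})&\le Cr^{\zeta_{3+\alpha}-1-\alpha(h-\eta)},\\
P_\epsilon(u<r^{h+\eta})&\le Cr^{\zeta_{3-\alpha}-1+\alpha(h+\eta)} .
\end{align*}
Both exponents equal $\alpha\eta+o(\alpha)$, and are positive for small
$\alpha$. This proves the first limit in (\ref{expo}).

Since $h<\min(1,a-1)$, we have $u\gg r\Gamma$ with $P_\epsilon$-probability
tending to one. Therefore $\ln\Psi(u)/\ln r\to3h-1$. The number $\Lambda$ is
bounded, because $D_{2,0}\le D_{3,1/4}\le Cr^{1/3}$. Theorem 1 then gives the
second limit. By (\ref{inst}), $\epsilon_r\ge r^{3h-1+\eta}$ with
$P_\epsilon$-probability tending to one, for each $\eta>0$. As
$\av{\epsilon_r^n}$ is the $P_\epsilon$-mean of $\epsilon_r^{n-1}$, we obtain
(\ref{conv}).
\end{proof}

By (\ref{expo}), the power dissipated in a typical dissipating ball, averaged
over its turnover time, is $r^3\et=r^{D+o(1)}$ with
\begin{equation}
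D=2+3\,\zeta'(3).
\label{dim}
\end{equation}
This value of the information dimension is the one predicted by multifractal
phenomenology when RSH is assumed \cite{MS}. Here it follows from (\ref{NS}).

Theorem 3 also runs in the direction opposite to \cite{DI,DDII}. If $h<1/3$, the
set $\{u>r^{h+\eta}\}$ carries asymptotically all of the dissipation. Its volume
fraction is at most $\av{u^3}r^{-3h-3\eta}\le Cr^{1-3h-3\eta}$, which tends to
zero for small $\eta$. Anomalous velocity exponents therefore {\em force} the
dissipation to concentrate. In particular, the intermittency exponent defined by
$\av{\epsilon_r^2}\sim r^{-\mu}$ obeys $\mu\ge1-3h$.

Table 1 evaluates these relations for published exponents. For comparison,
measurements of the instantaneous dissipation give $D\simeq2.87$ \cite{MS} and
$\mu\simeq0.25$ \cite{SK}.

\begin{table}[htp]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline\hline
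 & $h=\zeta'(3)$ & $D=2+3h$ & $\mu\ge$\\
\hline
Kolmogorov 1941 & $1/3$ & $3$ & $0$\\
\hline
Ref.~\cite{BST}, minimum shear & $0.28$--$0.30$ & $2.84$--$2.90$ & $0.10$\\
\hline
She-Leveque model \cite{SL} & $0.291$ & $2.874$ & $0.126$\\
\hline\hline
\end{tabular}
\caption{Consequences of Theorem 3. The second line uses concavity and the
values $\zeta_2=0.70$, $\zeta_3=1$, $\zeta_4=1.28$, taking these longitudinal
exponents as estimates of the asymptotic ones.}
\end{center}
\end{table}

\medskip

To sum up, we have proved that the dissipation follows
$u^3/r+Su^2+\nu u^2/r^2$ from above and from below, with constants controlled by
the single number $\Lambda$. This replaces the generalized RSH of \cite{BST} by
a law that covers the inertial, shear-dominated and viscous ranges. It comes
with one half of the moment relations for all $n\ge2/3$, and it yields the
equality (\ref{dim}) and the lower bound (\ref{conv}).

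Several things have not been proved. We assumed smooth stationary solutions, and
the boundedness of $\Lambda$ as $\nu\to0$ remains an input from observation. The
upper bound on $V$, and the moment bounds for $n>1$, concern the dissipation
averaged over one turnover time. We have shown that $V$ is of order one, but not
that its distribution is universal. Finally, Theorem 1 says nothing about eddies
that carry a vanishing share of the dissipation. Such eddies can dominate the
high moments, so the reverse of (\ref{mom}) at orders away from $n=1$ remains
open.

\end{document}
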